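\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sA}{{\sf A}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sY}{{\sf Y}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\med}{med}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Dimension-free stability in HC and LSI]{Dimension-free stability in
hypercontractivity estimates and logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stability; Hopf--Lax semigroup; logarithmic Sobolev inequality;
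optimal transport; Hellinger distance.}

\begin{document}

\begin{abstract}
We show that, for every $p>1$, the hypercontractivity estimate for the
Hopf--Lax semigroup in $\R^n$ and the Euclidean $L^p$-logarithmic Sobolev
inequality are stable with exponent $1/2$ and with constants independent of
the dimension. No concavity, symmetry or growth condition is imposed. For
hypercontractivity from $L^\alpha$ to $L^\beta$, the constant is a universal
multiple of $(\min\{n,p'\}/(1-\alpha/\beta))^{1/2}$ in the $L^1$-distance, and
of $(p'/(1-\alpha/\beta))^{1/2}$ in the stronger Hellinger distance. Both are
optimal up to a universal factor if $p\ge2$ or $\beta\le 2\alpha$. This
improves the results of Balogh and Krist\'aly (2025), as well as the
$L^1$-estimate with a constant exponential in $n$ that follows from the work of
Machado and Ramos (2026). Gaussian hypercontractivity and the endpoint $p=1$
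are also treated.
\end{abstract}

\maketitle

\section{Introduction}

Once the extremizers of a sharp inequality are known, one would like to bound
the distance to them by a power of the deficit. The first issue is the best
exponent, found for instance by Bianchi and Egnell \cite{BE} for the Sobolev
inequality and by Fusco, Maggi and Pratelli \cite{FuMP} for the isoperimetric
inequality. The second issue is the size of the constant, especially in high
dimensions. Here a basic result is that of Dolbeault, Esteban, Figalli, Frank
and Loss \cite{DEFFL}, who proved that the $L^2$-logarithmic Sobolev inequality
is stable with a dimension-free constant.

Balogh and Krist\'aly \cite{BK} studied the stability of the
\textit{hypercontractivity estimate} (HC) for the Hopf--Lax semigroup and of
the \textit{$L^p$-Euclidean logarithmic Sobolev inequality} (LSI), for all
$p>1$. They start from stability results for the Pr\'ekopa--Leindler inequality
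\cite{BD,FR,FvHT}, pass to HC, and reach LSI in the limit. Their constants are
therefore inherited from the Pr\'ekopa--Leindler inequality and depend on the
dimension. Our purpose is to remove this dependence, and we argue in the
opposite direction:
\begin{center}
\fbox{\parbox{3.6cm}{The Brenier map is\\ almost a translation}} $\implies$
\fbox{\parbox{2.7cm}{Stability in LSI}} $\implies$
\fbox{\parbox{2.7cm}{Stability in HC}}
\end{center}

Throughout the paper, $q=p'=\frac p{p-1}$ and $\omega_n$ is the volume of the
unit ball. The extremizers of both inequalities are described by the
probability densities
\[
G_{\theta,x_0}(x)=Z_\theta^{-1}e^{-\theta|x-x_0|^q/q},\qquad
Z_\theta=\omega_n\Gamma\Big(\frac nq+1\Big)\Big(\frac q\theta\Big)^{n/q},
\qquad \theta>0,\ x_0\in\R^n .
\]
For a probability density $\rho$ we consider the $L^1$- and Hellinger distances
\[
d_1(\rho,\theta)=\inf_{x_0\in\R^n}\|\rho-G_{\theta,x_0}\|_1,\qquad
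d_2(\rho,\theta)=\inf_{x_0\in\R^n}\big\|\sqrt\rho-\sqrt{G_{\theta,x_0}}\big\|_2 .
\]
They satisfy $d_2^2\le d_1\le2d_2$. Thus a bound on $d_2$ passes to $d_1$ with
the same exponent, while in the other direction half of the exponent is lost.

The Hopf--Lax semigroup acts on functions $g:\R^n\to\R$ by
\[
\Q_tg(x)=\inf_{y\in\R^n}\Big\{g(y)+\frac{|x-y|^q}{q\,t^{q-1}}\Big\},\qquad t>0 .
\]
Given $0<\alpha<\beta$ and $t>0$, put
\begin{equation}\label{parameters}
\lambda=\frac\alpha\beta,\qquad
\theta=\alpha\Big(\frac{1-\lambda}{t}\Big)^{q-1}.
\end{equation}
Gentil's sharp hypercontractivity estimate \cite{Gentil} says that, for
$e^g\in L^\alpha(\R^n)$, the \textit{hypercontractivity deficit}
\[
\delta^{\sf HC}_{p,t,\alpha,\beta}(g)=
\lambda^{n\lambda}Z_\theta^{\lambda-1}\,
\frac{\|e^g\|_\alpha^\alpha}{\|e^{\Q_tg}\|_\beta^\alpha}-1
\]
belongs to $[0,\infty]$. This is the deficit of \cite{BK}, with the optimal
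constant expressed through $Z_\theta$.

Let us describe what is known. Write
$\delta=\delta^{\sf HC}_{p,t,\alpha,\beta}(g)$,
$\rho=e^{\alpha g}/\|e^g\|_\alpha^\alpha$ and $\tau=\min\{\lambda,1-\lambda\}$.
The main theorem of \cite{BK} gives\footnote{The quantity estimated in
\cite{BK} is $Z_\theta\|(1+\delta)\rho-G_{\theta,x_0}\|_1$. After division by
$Z_\theta$ it differs from $\|\rho-G_{\theta,x_0}\|_1$ by at most $\delta$.}
$d_1(\rho,\theta)\le C(n,\lambda)\delta^{1/2}$. The bound
$C(n)(\delta/\tau)^{1/2}$ is proved there for concave, radially symmetric $g$,
and a bound of this form is conjectured for all $g$. Recently, Machado and
Ramos \cite[Theorem 1.1]{MR} proved a Pr\'ekopa--Leindler stability estimate
with the optimal dependence on $\tau$ when one of the two inputs is
log-concave. Their constant is $e^{Cn}$; as reported in \cite[Remark 1.2]{MR},
the second version of \cite{FvHT} gives the same dependence on $\tau$ with a
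constant $n^{O(n)}$. Inserted into the argument of \cite{BK}, the result of
\cite{MR} yields
\begin{equation}\label{known}
d_1(\rho,\theta)\le e^{Cn}(\delta/\tau)^{1/2}.
\end{equation}
This confirms the conjectured bound and, to our knowledge, is the best estimate
available so far. Our main result is the following.

\begin{theorem}\label{thm-HC}
There are universal constants $C,c>0$ such that the following holds for all
$n\ge1$, $p>1$, $0<\alpha<\beta$ and $t>0$. Let $g:\R^n\to\R$ satisfy
$e^g\in L^\alpha(\R^n)$, let $\rho=e^{\alpha g}/\|e^g\|_\alpha^\alpha$, and let
$\lambda,\theta$ be given by \eqref{parameters}. Then
\begin{equation}\label{HC-main}
d_1(\rho,\theta)^2\le C\,\frac{\min\{n,q\}}{1-\lambda}\,
\delta^{\sf HC}_{p,t,\alpha,\beta}(g),\qquad
d_2(\rho,\theta)^2\le C\,\frac{q}{1-\lambda}\,
\delta^{\sf HC}_{p,t,\alpha,\beta}(g).
\end{equation}
The power of the deficit is sharp in both estimates. Moreover, for fixed
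$n,p,\alpha,\beta,t$, the smallest constants ${\sf K}_i$ for which
$d_i(\rho,\theta)^2\le{\sf K}_i\,\delta^{\sf HC}_{p,t,\alpha,\beta}(g)$ holds
for all $g$ satisfy
\begin{equation}\label{HC-lower}
{\sf K}_1\ge c\,\frac{1+\lambda\min\{n,q\}}{1-\lambda},\qquad
{\sf K}_2\ge c\,\frac{1+\lambda q}{1-\lambda}.
\end{equation}
\end{theorem}

Theorem \ref{thm-HC} improves \eqref{known} in three ways. The factor $e^{Cn}$
becomes $C\sqrt{\min\{n,q\}}$, which is bounded in $n$. The estimate holds in
the Hellinger distance with the same exponent. Finally, $\tau$ is replaced by
$1-\lambda$, so the constant stays bounded as $\alpha/\beta\to0$. By
\eqref{HC-lower}, both constants in \eqref{HC-main} are optimal up to a
universal factor when $p\ge2$ or $\beta\le2\alpha$, and up to a factor
depending only on $p$ in all cases.

We turn to the $L^p$-Euclidean logarithmic Sobolev inequality
\cite{dPD,Gentil}. For a real-valued $f\in W^{1,p}(\R^n)\setminus\{0\}$ and
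$\rho=|f|^p/\|f\|_p^p$, it asserts the nonnegativity of
\[
\delta_p^{\sf LSI}(f)=\frac np\log\Big(\mathcal L_{n,p}
\frac{\|\nabla f\|_p^p}{\|f\|_p^p}\Big)-\int_{\R^n}\rho\log\rho\dd x,\qquad
\mathcal L_{n,p}=\frac pn\Big(\frac{p-1}e\Big)^{p-1}
\Big(\omega_n\Gamma\Big(\frac nq+1\Big)\Big)^{-\frac pn}.
\]
For $p=1$ and $f\in{\sf BV}(\R^n)$ we use the same formula, with
$\mathcal L_{n,1}=n^{-1}\omega_n^{-1/n}$ and with $\|\nabla f\|_1$ denoting the
total variation.

\begin{theorem}\label{thm-LSI}
There is a universal constant $C>0$ such that the following holds for all
$n\ge1$ and $p>1$. Let $f\in W^{1,p}(\R^n)\setminus\{0\}$,
$\rho=|f|^p/\|f\|_p^p$ and
$\theta=\big(p^p\|\nabla f\|_p^p/(n\|f\|_p^p)\big)^{q-1}$. Then
\begin{equation}\label{LSI-main}
d_1(\rho,\theta)^2\le C\min\{n,q\}\,\delta_p^{\sf LSI}(f),\qquad
d_2(\rho,\theta)^2\le Cq\,\delta_p^{\sf LSI}(f).
\end{equation}
Furthermore, if $f\in{\sf BV}(\R^n)\setminus\{0\}$ and
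$r=n\|f\|_1/\|\nabla f\|_1$, then
\begin{equation}\label{LSI-BV}
\inf_{x_0\in\R^n}\Big\|\frac{|f|}{\|f\|_1}-
\frac{\one_{B(x_0,r)}}{\omega_nr^n}\Big\|_1^2\le Cn\,\delta_1^{\sf LSI}(f).
\end{equation}
\end{theorem}

The same extremizers appear in \cite[Theorem 1.3]{BK}, where
$d_1\le C(n)\delta_p^{\sf LSI}(f)^{1/19}$ is proved for log-concave $f$ with a
growth condition, and the exponent $1/2$ for the Schwarz rearrangement of such
$f$. An estimate on the whole of ${\sf BV}(\R^n)$, such as \eqref{LSI-BV}, is
asked for in \cite[Section 6.2]{BK}. For $p=2$, \eqref{LSI-main} follows from
\cite{DEFFL}, and in this case only our proof is new. For $p\ne2$ we know of no
earlier dimension-free estimate.

The proof starts from the transport proof of LSI, see Cordero-Erausquin
\cite{CE02} and Cordero-Erausquin, Gangbo and Houdr\'e \cite{CGH}. It shows
that the deficit controls $\tr M-n-\log\det M$, where $M$ is the derivative of
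the Brenier map from $\rho$ to an extremizer. Such remainders were used for
stability by Figalli, Maggi and Pratelli \cite{FMP}, Fathi, Indrei and Ledoux
\cite{FIL} and Cordero-Erausquin \cite{CE17}. The difficulty is that $\rho$
satisfies no Poincar\'e inequality, while the Poincar\'e inequality of the
extremizer requires control of $M^{-1}$. We obtain this control, on the set
where the displacement is bounded, by integrating a bounded function of the
displacement by parts at both ends of the transport. This is a weighted form,
with remainder, of the computation behind the five gradients inequality of De
Philippis, M\'esz\'aros, Santambrogio and Velichkov \cite{DMSV}. The remainder
$\tr(M+M^{-1}-2I)$ is the one used by Bolley, Gentil and Guillin \cite{BGG}. A
localized version of the HWI inequality of Otto and Villani \cite{OV} then
gives the Hellinger estimate.

Section \ref{sec-2} collects the tools. Theorem \ref{thm-LSI} is proved in
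Section \ref{sec-3} and Theorem \ref{thm-HC} in Section \ref{sec-4}. Section
\ref{sec-5} concerns the Gaussian measure, and Section \ref{sec-6} records what
remains open. The Appendix contains the proofs of some weighted inequalities
for the extremal density.

\section{Preliminaries: transport and Cheeger-type inequalities}\label{sec-2}

From now on, $C$ and $c$ denote positive universal constants, which may change
from line to line. We identify a density with the corresponding measure. The
operator and Hilbert--Schmidt norms of a matrix are denoted by $\|\cdot\|$ and
$\|\cdot\|_{\rm HS}$.

The Pr\'ekopa--Leindler inequality states that nonnegative measurable functions
with
\begin{equation}\label{PL}
w(\lambda x+(1-\lambda)y)\ge u(x)^\lambda v(y)^{1-\lambda}
\quad\text{for all }x,y\in\R^n
\end{equation}
satisfy $\int w\ge(\int u)^\lambda(\int v)^{1-\lambda}$. We need two further
known results. The first combines Bobkov's spectral gap estimate \cite{Bob03}
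(see \cite{Bob99} for $n=1$) with the equivalence of the Poincar\'e and Cheeger
inequalities for log-concave measures \cite{Led,Mil}.

\begin{theorem}[Bobkov; Ledoux; Milman]\label{thm-Cheeger}
Let $\nu$ be a radially symmetric log-concave probability density on $\R^n$
with $\int|y|^2\dd\nu\le3n$. For every bounded locally Lipschitz function $F$
and every $\nu$-median $\med F$ of $F$, one has
$\int|F-\med F|\dd\nu\le C\int|\nabla F|\dd\nu$.
\end{theorem}

The second is Caffarelli's regularity theorem for the Brenier map, in its
version for the whole space.

\begin{theorem}[Cordero-Erausquin and Figalli \cite{CEF}]\label{thm-Brenier}
Let $\rho,\mu$ be positive $C^1$ probability densities on $\R^n$. Then the
Brenier map $T$ pushing $\rho$ forward to $\mu$ is a $C^1$-diffeomorphism of
$\R^n$, the matrix $DT$ is symmetric and positive definite, and
$\rho=\mu(T)\det DT$.
\end{theorem}

We integrate by parts in the following form. Let $\nu$ be a positive $C^1$
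probability density and $U$ a locally Lipschitz vector field with
$|U|(\nu+|\nabla\nu|)\in L^1(\R^n)$. If $\dv U$ is bounded from above, or from
below, by a function in $L^1(\nu)$, then $\dv U\in L^1(\nu)$ and
\begin{equation}\label{parts}
\int\dv U\dd\nu=-\int\langle U,\nabla\log\nu\rangle\dd\nu .
\end{equation}
To see this, insert cut-off functions increasing to $1$, with gradients tending
uniformly to $0$, and use monotone convergence.

We now fix a convenient scale for the extremal density. Let
\begin{equation}\label{mu}
\ell=\sqrt n,\qquad b=\max\{1,n/q\},\qquad V(y)=b\,(|y|/\ell)^q,\qquad
\mu=Z^{-1}e^{-V},\qquad Z=\int e^{-V}.
\end{equation}
Under $\mu$, the function $V$ has the Gamma distribution with shape parameter
$n/q$. Since $|y|^2/n\le1+(V/b)^2$ and
$\int V^2\dd\mu=\frac nq(\frac nq+1)\le2b^2$, Theorem \ref{thm-Cheeger} applies
to $\mu$. Medians will refer to $\mu$. Put
\begin{gather*}
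\Delta(y,h)=V(y+h)-V(y)-\langle\nabla V(y),h\rangle\ge0,\\
\kappa(y)=\frac\ell q+\frac12(\ell-|y|)_+,\qquad k(y)=\min\{q^{-1/2},\kappa(y)\}.
\end{gather*}
We use two pairs $(\eta,m)$, each made of a weight and a number:
\begin{equation}\label{pairs}
\text{(I)}\quad \eta\equiv1,\ \ m=q;\qquad\qquad
\text{(II)}\quad \eta=\min\{1,\ell\kappa\},\ \ m=n,\ \ \text{provided that }q\ge8n .
\end{equation}
In both cases $0<\eta\le1$ and $|\nabla\eta|\le\sqrt m$. For $F\ge0$ we write
$N_\eta(F)=\int(F+\eta|\nabla F|)\dd\mu$.

\begin{proposition}\label{prop-weights}
Let $(\eta,m)$ be one of the pairs \eqref{pairs}, let $F$ be bounded and
locally Lipschitz, and let $h:\R^n\to\R^n$ be measurable.
\begin{itemize}
\item[(i)] One has $\int|F-\med F|\dd\mu\le C\int\eta|\nabla F|\dd\mu$.
\item[(ii)] If $|h|\le1/m$ and $|h|^2\le F$, then
$\int\Delta(y,\eta h)\dd\mu\le Cm\,N_\eta(F)$.
\item[(iii)] If $|h|\le k$ and $|h|^2\le F$, then
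$\int\big(\Delta(y,h)+k^{-2}F\big)\dd\mu\le Cq\,N_1(F)$.
\end{itemize}
\end{proposition}

The proof is given in the Appendix.

\section{Proof of Theorem \ref{thm-LSI}}\label{sec-3}

For $\theta>0$ and a probability density $\rho$ with
$\rho^{1/p}\in W^{1,p}(\R^n)$, we introduce the deficit at the fixed scale
$\theta$,
\[
\mathcal D_\theta(\rho)=\Big(\frac p\theta\Big)^{p-1}\int|\nabla\rho^{1/p}|^p\dd x
-\int\rho\log\rho\dd x-n-\log Z_\theta .
\]
The positive part of $\rho\log\rho$ is integrable by the Sobolev embedding, so
$\mathcal D_\theta(\rho)\in(-\infty,\infty]$. Both main theorems will follow
from the next result.

\begin{theorem}\label{thm-fixed}
For all such $\theta$ and $\rho$,
\[
d_1(\rho,\theta)^2\le C\min\{n,q\}\,\mathcal D_\theta(\rho),\qquad
d_2(\rho,\theta)^2\le Cq\,\mathcal D_\theta(\rho).
\]
\end{theorem}

\subsection{The transport remainder.}
All quantities in Theorem \ref{thm-fixed} are invariant under
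$(\rho,\theta)\mapsto(r^n\rho(r\,\cdot),r^q\theta)$. We may therefore assume
that $G_{\theta,0}=\mu$, see \eqref{mu}, and of course that
$\mathcal D_\theta(\rho)<\infty$.

We may also assume that \textit{$\rho$ is positive, of class $C^1$, and a
constant multiple of $\mu$ outside a compact set}. Indeed, multiply
$\rho^{1/p}$ by a cut-off function, mollify, add a small multiple of
$\mu^{1/p}$, and normalize. Each of these approximations converges in
$W^{1,p}$, so the gradient term and the two distances converge. The entropy
converges as well. For the mollification this holds because the supports stay
bounded and there is convergence in $L^r$ for some $r>p$. For the other
operations it follows by dominated convergence.

Let $T$ be the map from Theorem \ref{thm-Brenier}, and set
\[
y=T(x),\qquad\Psi=y-x,\qquad M=DT(x),\qquad\xi=-\nabla\log\rho(x).
\]
Each quantity can be regarded as a function of $x$ or of $y$. We write $\E$ for
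its integral with respect to $\rho(x)\dd x$, or equivalently $\mu(y)\dd y$.
Note that $D_x\Psi=M-I$ and $D_y\Psi=I-M^{-1}$, and that $x,y,\xi$ have moments
of all orders. With $V^*$ the Legendre transform of $V$, define the nonnegative
functions
\[
\sY=V^*(\xi)+V(y)-\langle\xi,y\rangle,\qquad
\sA=\tr M-n-\log\det M,\qquad \sB=\tr(M+M^{-1}-2I).
\]
The first term of $\mathcal D_\theta(\rho)$ equals $\E V^*(\xi)$. By
\eqref{parts} we have $\E\tr M=\E\langle\xi,y\rangle<\infty$, and by Theorem
\ref{thm-Brenier} we have $\log\rho(x)=\log\det M-V(y)-\log Z$. Hence
\[
\mathcal D_\theta(\rho)=\E\sY+\E\sA .
\]
Fix any $\delta>\mathcal D_\theta(\rho)$, so that $\E\sY+\E\sA\le\delta$. It is
enough to prove Theorem \ref{thm-fixed} with $\delta$ in place of
$\mathcal D_\theta(\rho)$.

Young's inequality $\langle\xi,y+h\rangle\le V^*(\xi)+V(y+h)$ can be rewritten
as
\begin{equation}\label{Young}
\langle h,\xi-\nabla V(y)\rangle\le\sY+\Delta(y,h),\qquad h\in\R^n .
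\end{equation}
We also have
\begin{equation}\label{matrix}
\|M-I\|\le C(\sqrt\sA+\sA),\qquad
\|I-M^{-1}\|_{\rm HS}\le\sqrt{8\sA}+2\sB,\qquad
\log\det M\le\sqrt{2n\sA}.
\end{equation}
Indeed, for an eigenvalue $z$ of $M$, the number $z-1-\log z$ is at least
$(z-1)^2/(2\max\{1,z\})$ and at least $(\log z)_+^2/2$. This gives the first
and third inequalities. For the second, use $(1-1/z)^2\le8(z-1-\log z)$ if
$z\ge1/2$, and $1/z-1\le2(z+1/z-2)$ if $z<1/2$.

In particular, let $\Pi$ be a scalar or vector-valued $1$-Lipschitz map which
is constant outside the open ball $B(0,R)$, and let $a\in\R^n$. Then
\begin{equation}\label{chain}
\big\|D_y\big(\Pi(\Psi-a)\big)\big\|_{\rm HS}\le
(\sqrt{8\sA}+2\sB)\,\one_{\{|\Psi-a|<R\}}\quad\text{a.e.}
\end{equation}

\subsection{The Brenier map is almost a translation.}
Let $(\eta,m)$ be one of the pairs \eqref{pairs}, and put
\[
S(a,R)=\E\big[\eta(y)\,\sB\,\one_{\{|\Psi-a|<R\}}\big].
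\]

\begin{proposition}\label{prop-core}
There is a universal constant $c_0\in(0,\frac14)$ such that, if
$m\delta\le c_0$, then for some $a\in\R^n$ the function
$\psi=\min\{m^{-1/2},|\Psi-a|\}$ of the variable $y$ satisfies
\[
N_\eta(\psi^2)\le C\delta\qquad\text{and}\qquad S(a,m^{-1/2})\le C\sqrt m\,\delta .
\]
\end{proposition}

\begin{proof}
The argument has three steps.

\textbf{Step 1:} \textit{integration by parts at both ends.}
Let $a\in\R^n$, $R>0$ and $0<\varepsilon\le1/m$. Define
\[
\Phi(z)=\frac{\varepsilon z}{\sqrt{R^2+|z|^2}},\qquad h=\Phi(\Psi-a),\qquad
J=D\Phi(\Psi-a).
\]
The matrix $J$ is bounded, symmetric and positive definite, and
$J\ge\frac\varepsilon{3R}I$ where $|\Psi-a|<R$. The bounded field $U=\eta(y)h$
has the divergences
\[
\dv_xU=\eta\tr\big(J(M-I)\big)+\langle h,M\nabla\eta\rangle,\qquad
\dv_yU=\eta\tr\big(J(I-M^{-1})\big)+\langle h,\nabla\eta\rangle .
\]
The first is integrable because $\E\tr M<\infty$, and the second is bounded
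from above. By \eqref{parts}, $\E\dv_xU=\E\langle U,\xi\rangle$ and
$\E\dv_yU=\E\langle U,\nabla V(y)\rangle$. Subtracting, we obtain
\[
\E\big[\eta\tr\big(J(M+M^{-1}-2I)\big)\big]
=\E\langle U,\xi-\nabla V(y)\rangle-\E\langle h,(M-I)\nabla\eta\rangle .
\]
Since $M+M^{-1}-2I\ge0$, relations \eqref{Young} and \eqref{matrix} give
\begin{equation}\label{key}
\frac\varepsilon{3R}\,S(a,R)\le\delta+\E\Delta(y,\eta h)
+C\sqrt m\,\E\big[|h|(\sqrt\sA+\sA)\big].
\end{equation}
Take $\varepsilon=\sqrt{\delta/m}\le1/m$ and apply Proposition
\ref{prop-weights}(ii) with $F\equiv\varepsilon^2$. The right side of
\eqref{key} is then at most $C\delta$, and so
\begin{equation}\label{rough}
S(a,R)\le CR\sqrt{m\delta}\qquad\text{for all }a\in\R^n,\ R>0 .
\end{equation}

\textbf{Step 2:} \textit{choice of $a$.}
Suppose that $\mu(|\Psi-a|\le r)\ge1/2$ for some $a$ and $r>0$. Consider
\[
F=\min\{r,(|\Psi-a|-r)_+\},\qquad\Theta=\Pi(\Psi-a),
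\]
where $\Pi(z)=z$ for $|z|\le2r$ and $\Pi(z)=(4r-|z|)_+\,z/|z|$ otherwise. By
\eqref{chain} and \eqref{rough} with $R=4r$,
\[
\int\eta\,\big(|\nabla F|+\|D\Theta\|_{\rm HS}\big)\dd\mu\le Cr\sigma,
\qquad\text{where }\ \sigma=\frac{\sqrt\delta}r+\sqrt{m\delta}.
\]
As $0$ is a median of $F$, Proposition \ref{prop-weights}(i) gives
$\mu(|\Psi-a|>2r)\le C\sigma$. Next, apply the same inequality to
$\langle\Theta,\mathcal N\rangle$ and average over a standard Gaussian vector
$\mathcal N$. The mean of $|\langle z,\mathcal N\rangle|$ is
$\sqrt{2/\pi}\,|z|$, and the mean of $|(D\Theta)^T\mathcal N|$ is at most
$\|D\Theta\|_{\rm HS}$. Therefore
\[
\iint|\Theta(y)-\Theta(y')|\dd\mu(y)\dd\mu(y')\le Cr\sigma,
\]
and there is $z\in\R^n$ with $\mu(|\Theta-z|>r/2)\le C\sigma$. Since
$\Theta=\Psi-a$ where $|\Psi-a|\le2r$, we conclude that
\[
\mu(|\Psi-a-z|>r/2)\le C_1\sigma
\]
with a universal $C_1\ge1$. Let $c_0=(4C_1)^{-2}$. If $r\ge4C_1\sqrt\delta$,
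then $C_1\sigma\le1/2$, so our supposition holds again with $(a+z,r/2)$ in
place of $(a,r)$. It certainly holds for $a=0$ and large $r$. After finitely
many halvings we find $a\in\R^n$ such that
\begin{equation}\label{median}
\mu\big(|\Psi-a|\le4C_1\sqrt\delta\big)\ge1/2 .
\end{equation}

\textbf{Step 3:} \textit{the quadratic estimate.}
Fix this $a$, and let $R=m^{-1/2}$, $S=S(a,R)$ and $X=N_\eta(\psi^2)$. By
\eqref{chain} and \eqref{rough}, $X$ is finite. Proposition
\ref{prop-weights}(i), \eqref{median} and \eqref{chain} imply
\begin{equation}\label{X}
X\le C\delta+C\int\eta\,\psi|\nabla\psi|\dd\mu\le
C\big(\delta+\sqrt{X\delta}+RS\big).
\end{equation}
Now use \eqref{key} with $\varepsilon=\varepsilon_0/m$, where
$0<\varepsilon_0\le1$. Then $|h|\le\varepsilon\psi/R=\varepsilon_0\psi/\sqrt m$,
so Proposition \ref{prop-weights}(ii) applies with
$F=\varepsilon_0^2\psi^2/m$. Since $\psi\le1$, we get
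\[
\frac{\varepsilon_0}3RS\le\delta+C\varepsilon_0^2X
+C\varepsilon_0\big(\sqrt{X\delta}+\delta\big)\le C(\delta+\varepsilon_0^2X).
\]
Insert this into \eqref{X} and let $\varepsilon_0$ be a sufficiently small
universal constant. It follows that $X\le C\delta$, and then that
$RS\le C\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-fixed}.}
In both steps below, $a$ is the point given by Proposition \ref{prop-core}. We
write $\Psi_a=\Psi-a$ and
\begin{equation}\label{phi}
\phi=\log\frac{\rho(x)}{\mu(x+a)}=\log\det M+V(y-\Psi_a)-V(y).
\end{equation}

\textbf{Step 1:} \textit{the Hellinger estimate.}
We use the pair (I). Since $d_2^2\le2$, we may assume that $q\delta\le c_0$.
Let
\[
\chi=\min\big\{1,\big(2-2|\Psi_a|/k(y)\big)_+\big\},\qquad
E=\{|\Psi_a|>k(y)/2\}.
\]
Thus $\chi=1$ outside $E$, and $\chi=0$ where $|\Psi_a|\ge k$. As
$k\le q^{-1/2}$, we have $\psi\ge k/2$ on $E$, and $\psi=|\Psi_a|$ where
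$\chi>0$. Proposition \ref{prop-weights}(iii), with $F=\psi^2$ and
$h=\pm\Psi_a\one_{\{\chi>0\}}$, gives
\begin{equation}\label{E}
\mu(E)+\E\big[\chi\big(\Delta(y,\Psi_a)+\Delta(y,-\Psi_a)\big)\big]
\le Cq\,N_1(\psi^2)\le Cq\delta .
\end{equation}
Since $k$ is $\frac12$-Lipschitz, \eqref{matrix} shows that, almost everywhere,
\begin{equation}\label{cutoff}
|\Psi_a||\nabla_x\chi|\le(2\|M-I\|+\|M\|)\one_E\le C(\one_E+\sA).
\end{equation}
We have $2(1-e^{-\phi/2})\le\min\{\phi,2\}\le\chi\phi+2\cdot\one_E$ and
$\log\det M\le\tr M-n=\dv_x\Psi_a$. Applying \eqref{parts} to the bounded field
$\chi\Psi_a$, we obtain
\begin{align*}
d_2(\rho,\theta)^2&\le2\,\E\big[1-e^{-\phi/2}\big]
\le\E\big[\chi\big(\dv_x\Psi_a+V(y-\Psi_a)-V(y)\big)\big]+2\mu(E)\\
&=\E\big[\chi\big(\langle\Psi_a,\xi-\nabla V(y)\rangle+\Delta(y,-\Psi_a)\big)\big]
-\E\langle\Psi_a,\nabla_x\chi\rangle+2\mu(E).
\end{align*}
By \eqref{Young}, \eqref{E} and \eqref{cutoff}, this is at most $Cq\delta$.

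\textbf{Step 2:} \textit{the $L^1$-estimate.}
If $q<8n$, it follows from Step 1 and $d_1\le2d_2$. Let $q\ge8n$, so that
$b=1$, and use the pair (II). We may assume that $n\delta\le c_0$, and we put
$\zeta=\sqrt{n\delta}<1/2$. By \eqref{phi} and \eqref{matrix},
\begin{equation}\label{TV}
\tfrac12d_1(\rho,\theta)\le\E\big(1-e^{-\phi}\big)_+
\le\sqrt2\,\zeta+\int\big(1-e^{V(y)-V(y-\Psi_a)}\big)_+\dd\mu .
\end{equation}
We have to bound the last integral by $C\zeta$.

Let $\Omega=\{\eta\ge\zeta\}$. If $\zeta\le n/q$, then $\Omega=\R^n$. Otherwise
$\Omega$ is a ball centered at the origin, of radius at least
$\ell(1-2\zeta/n)$. In that case $\mu(|y|>\ell)\le\int V\dd\mu=n/q<\zeta$.
Moreover $Z=\omega_n\ell^n\Gamma(1+n/q)\ge\omega_n\ell^n/2$, so the shell
$B(0,\ell)\setminus\Omega$ has $\mu$-measure at most $4\zeta$. In both cases
$\mu(\Omega^c)\le5\zeta$. By Proposition \ref{prop-core} and \eqref{chain},
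\begin{equation}\label{W11}
\int\psi\dd\mu\le C\sqrt\delta,\qquad
\int_\Omega|\nabla\psi|\dd\mu\le\sqrt{8\delta}+\frac2\zeta\,S(a,1/\ell)\le C\sqrt\delta .
\end{equation}
In particular $\mu(|\Psi_a|\ge\frac1{4\ell})\le C\zeta$. It remains to
integrate over the points $y\in\Omega$ where $|\Psi_a|=\psi<\frac1{4\ell}$.

Write $r=|y|$ and $v(r)=(r/\ell)^q$. At these points
$V(y-\Psi_a)\le v(r+\psi)$. If $r\le\ell/2$, then by convexity the integrand in
\eqref{TV} is at most $v'(3\ell/4)\psi\le4\psi/\ell$, which contributes at most
$C\sqrt\delta$. If $r>\ell/2$, the integrand is at most $1-e^{v(r)-v(P)}$, where
\[
P=r+\psi\min\{1,2r/\ell\}\ge r .
\]
On each ray from the origin, $P$ is a locally Lipschitz function of $r$ with
$P(0)=0$. Since $\ell\psi\le1$,
\[
(P/r)^{n-1}P'\le(1+2\psi/\ell)^n(1+|\nabla\psi|)\le1+C(\ell\psi+|\nabla\psi|).
\]
Consequently, for every $r_1>0$,
\begin{align*}
\int_0^{r_1}e^{-v(r)}r^{n-1}\dd r&\le\int_0^{P(r_1)}e^{-v(r)}r^{n-1}\dd r
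=\int_0^{r_1}e^{-v(P)}P^{n-1}P'\dd r\\
&\le\int_0^{r_1}\Big(e^{-v(P)}+C(\ell\psi+|\nabla\psi|)e^{-v(r)}\Big)r^{n-1}\dd r .
\end{align*}
Integrate over the directions and let $r_1$ tend to the radius of $\Omega$,
finite or not. By \eqref{W11},
\[
\int_\Omega\big(1-e^{v(r)-v(P)}\big)\dd\mu\le
C\int_\Omega(\ell\psi+|\nabla\psi|)\dd\mu\le C\zeta .
\]
Hence $d_1(\rho,\theta)\le C\sqrt{n\delta}$, as required. \hfill$\square$

\subsection{Proof of Theorem \ref{thm-LSI}.}
For the stated value of $\theta$, the first term of $\mathcal D_\theta(\rho)$
equals $n/p$. Inserting the formula for $Z_\theta$, we find that
$\mathcal D_\theta(\rho)=\delta_p^{\sf LSI}(f)$. Thus \eqref{LSI-main} follows
from Theorem \ref{thm-fixed}.

Let $f\in C_c^\infty(\R^n)\setminus\{0\}$ and $p\searrow1$. Then
$\delta^{\sf LSI}_p(f)\to\delta^{\sf LSI}_1(f)$ and $(\theta/q)^{1/q}\to1/r$.
Hence $G_{\theta,0}\to\one_{B(0,r)}/(\omega_nr^n)$ and $\rho\to|f|/\|f\|_1$ in
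$L^1$, and the first estimate in \eqref{LSI-main} gives \eqref{LSI-BV}.
Finally, let $f\in{\sf BV}(\R^n)$ have finite deficit. Cutting off and
mollifying, we approximate $f$ in $L^1$ by functions in $C_c^\infty(\R^n)$ with
converging total variations. The entropies converge as in Section 3.1, because
$f\in L^s$ for some $s>1$. Therefore \eqref{LSI-BV} holds for $f$.
\hfill$\square$

\section{From LSI to HC: proof of Theorem \ref{thm-HC}}\label{sec-4}

We first prove a statement of Pr\'ekopa--Leindler type, which covers the
Euclidean and Gaussian cases at once. Differentiation along the semigroup is
the classical way from LSI to HC, see \cite{BGL,Gentil}. An integrated
inequality between the two deficits was obtained by Krist\'aly and
P\^irvuceanu \cite[Theorem 1.5]{KP}, in the Bakry--\'Emery setting and for
smooth functions of subquadratic growth. Here we need it without regularity
assumptions, and we must also return from an intermediate time to the initial
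function.

\begin{proposition}\label{prop-PL}
Let $0<\lambda<1$, $\theta>0$, and let $v$ be a positive multiple of
$G_{\theta,0}$. Let $u,w:\R^n\to[0,\infty)$ be integrable functions with
$\int u>0$ which satisfy \eqref{PL}, and write
$\int w=e^\Lambda(\int u)^\lambda(\int v)^{1-\lambda}$. Then $\rho=w/\int w$
satisfies
\[
d_1(\rho,\theta)^2\le C\,\frac{\min\{n,q\}}{1-\lambda}\,\Lambda,\qquad
d_2(\rho,\theta)^2\le C\,\frac q{1-\lambda}\,\Lambda .
\]
\end{proposition}

\begin{proof}
By scaling we may assume that $\theta=1$, $v=G_{1,0}$ and $\int w=1$.

\textbf{Step 1:} \textit{an intermediate time with small deficit.}
Since $u$ is positive at some point, \eqref{PL} shows that $g=\log w$ is
real-valued and that, for some $c_1\in\R$ and $z_0\in\R^n$,
\[
g(z)\ge c_1-\frac{|z-z_0|^q}{q(1-\lambda)^{q-1}},\qquad z\in\R^n .
\]
If $0<s<1-\lambda$ and $x$ ranges over a bounded set, the infimum defining
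$\Q_sg(x)$ can therefore be restricted to a bounded set. Hence $\Q_sg$ is
finite and locally Lipschitz.

For $0<s\le1-\lambda$, write $l=1-s$ and
$u_s(x)=Z_1^{s/l}e^{\Q_sg(lx)/l}$. This is the largest function such that
\begin{equation}\label{PLs}
w(lx+sy)\ge u_s(x)^lv(y)^s\quad\text{for all }x,y\in\R^n .
\end{equation}
In particular $u_{1-\lambda}\ge u$. Integrating \eqref{PLs} in $y$ shows that
$\Q_sg$ is bounded from above; also $\Q_sg\le g$. Put
\[
F(s)=-l\log\int u_s=-l\log I(s)+nl\log l-s\log Z_1,\qquad
I(s)=\int e^{\Q_sg/l}\dd x .
\]
For $s<s'\le 1-\lambda$, the semigroup property $\Q_{s'}=\Q_{s'-s}\Q_s$ shows
that \eqref{PL} holds with $u_{s'},v,u_s$ and $\frac{1-s'}{1-s}$ in place of
$u,v,w$ and $\lambda$. By the Pr\'ekopa--Leindler inequality, applied to this
triple and to \eqref{PLs}, the function $F$ is nondecreasing and
$0\le F\le\Lambda$. Hence there is $s\in(0,1-\lambda)$ at which $F$ is
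differentiable and $F'(s)\le\Lambda/(1-\lambda)$.

Fix this $s$ and let $\varphi=\Q_sg$. For $z\in\R^n$ and $\varepsilon>0$ we have
$\Q_{s+\varepsilon}g(x)\le\varphi(x+\varepsilon z)+\varepsilon|z|^q/q$. Thus
$\Q_{s+\varepsilon}g\le\varphi$ and, optimizing in $z$,
\[
\limsup_{\varepsilon\searrow0}\frac{\Q_{s+\varepsilon}g-\varphi}\varepsilon
\le-\frac{|\nabla\varphi|^p}p\quad\text{a.e.}
\]
Write
\[
I(s+\varepsilon)-I(s)=
\int\Big(e^{\frac{\Q_{s+\varepsilon}g}{l-\varepsilon}}-e^{\frac\varphi{l-\varepsilon}}\Big)
+\int\Big(e^{\frac\varphi{l-\varepsilon}}-e^{\frac\varphi l}\Big)
\]
and divide by $\varepsilon$. The first integrand is nonpositive, so Fatou's
lemma applies. To the second we apply dominated convergence, which is possible
because $l<1$ and $e^\varphi\in L^1\cap L^\infty$. This gives
\[
I'(s)\le\int\Big(\frac\varphi{l^2}-\frac{|\nabla\varphi|^p}{pl}\Big)e^{\varphi/l}\dd x .
\]
Let $\rho_s(x)=u_s(x)/\int u_s=l^ne^{\varphi(lx)/l}/I(s)$. Since
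$\nabla\log\rho_s(x)=\nabla\varphi(lx)$, the last inequality becomes
\[
F'(s)\ge\frac1p\int|\nabla\log\rho_s|^p\rho_s-\int\rho_s\log\rho_s-n-\log Z_1 .
\]
The entropy of $\rho_s$ is finite, so $\rho_s^{1/p}\in W^{1,p}(\R^n)$ and
\begin{equation}\label{intermediate}
\mathcal D_1(\rho_s)\le\frac\Lambda{1-\lambda}.
\end{equation}

\textbf{Step 2:} \textit{return to $w$.}
Let $x_0\in\R^n$ and $f=(\rho_s(\cdot+x_0)/v)^{1/2}$, so that $\int f^2v=1$.
Taking $x=y+x_0$ in \eqref{PLs} and using $F(s)\le\Lambda$, we get
\begin{equation}\label{diagonal}
\widetilde w:=w(\cdot+lx_0)\ge e^{-\Lambda}f^{2l}v .
\end{equation}
As $f^{2l}\ge\min\{f^2,1\}$, it follows that
$\int\min\{\widetilde w,v\}\ge e^{-\Lambda}\int\min\{f^2v,v\}$. Therefore
\[
\|\widetilde w-v\|_1\le2(1-e^{-\Lambda})+\|f^2v-v\|_1\le2\sqrt\Lambda+\|f^2v-v\|_1 .
\]
Next, $f^s\le1+s(f-1)$ implies $f^l\ge f-sf(f-1)$. With
$H=\int(f-1)^2v=2-2\int fv$, this gives $\int f^lv\ge1-H$. By \eqref{diagonal},
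\[
\big\|\sqrt{\widetilde w}-\sqrt v\big\|_2^2\le2-2e^{-\Lambda/2}(1-H)\le\Lambda+2H .
\]
Taking the infimum over $x_0$, we arrive at
\[
d_1(w,1)\le2\sqrt\Lambda+d_1(\rho_s,1),\qquad d_2(w,1)^2\le\Lambda+2d_2(\rho_s,1)^2 .
\]
The claim follows from \eqref{intermediate} and Theorem \ref{thm-fixed}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm-HC}.} We treat the upper and lower
bounds in turn.

\textbf{Step 1:} \textit{proof of \eqref{HC-main}.}
We may assume that the deficit is finite. Up to a dilation, we use the same
functions as \cite{BK}:
\[
u(x)=e^{\beta\Q_tg(\lambda x)},\qquad v(x)=e^{-\theta|x|^q/q},\qquad
w(x)=e^{\alpha g(x)}.
\]
Testing the infimum in $\Q_tg(\lambda x)$ at the point
$\lambda x+(1-\lambda)y$ gives \eqref{PL}. Moreover
$\int u=\lambda^{-n}\|e^{\Q_tg}\|_\beta^\beta$ and $\int v=Z_\theta$, so
$e^\Lambda=1+\delta^{\sf HC}_{p,t,\alpha,\beta}(g)$. In particular
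$\Lambda\le\delta^{\sf HC}_{p,t,\alpha,\beta}(g)$, and Proposition
\ref{prop-PL} yields \eqref{HC-main}.

\textbf{Step 2:} \textit{sharpness.}
Replacing $g$ by $\alpha g(r\,\cdot)$ for a suitable $r>0$, we reduce to
$\alpha=1$, $\beta=1/\lambda$ and $t=1-\lambda$, so that $\theta=1$. We write
$\delta^{\sf HC}$ for the deficit and $g_0(x)=-|x|^q/q$ for the extremizer.

First let $g^z=\max\{g_0(\cdot-z),g_0(\cdot+z)\}$ and $|z|\to\infty$. Then
$\int e^{g^z}\to2\int e^{g_0}$, while $\Q_tg^z$ dominates both corresponding
translates of $\Q_tg_0$. Hence
\[
\limsup_{|z|\to\infty}\delta^{\sf HC}(g^z)\le2^{1-\lambda}-1\le1-\lambda .
\]
The associated density splits into two bumps of mass $1/2$, and in the limit a
translate of $G_{1,0}$ overlaps at most one of them. Thus $\liminf d_1\ge1$ and
$\liminf d_2\ge1/2$, which gives
\begin{equation}\label{lower1}
{\sf K}_1,{\sf K}_2\ge\frac1{4(1-\lambda)} .
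\end{equation}

Next, as in \cite{BK}, consider the multiples
$g_\varepsilon=(1+\varepsilon)^{1-q}g_0$ with $\varepsilon\searrow0$. One has
$\Q_tg_\varepsilon=(\lambda+\varepsilon)^{1-q}g_0$, and therefore
\[
\delta^{\sf HC}(g_\varepsilon)=
\Big(\frac{1+\varepsilon}{(1+\varepsilon/\lambda)^\lambda}\Big)^{n/p}-1
=\frac{n(1-\lambda)}{2p\lambda}\,\varepsilon^2+o(\varepsilon^2).
\]
The density $\rho_\varepsilon=e^{g_\varepsilon}/\int e^{g_\varepsilon}$ is
radially decreasing. By the layer cake representation, both
$\int\min\{\rho_\varepsilon,G_{1,x_0}\}$ and
$\int\sqrt{\rho_\varepsilon G_{1,x_0}}$ are largest at $x_0=0$, so both
distances are attained there. With $\nu=n/q$ we have
\[
\partial_\varepsilon\log\rho_\varepsilon\big|_{\varepsilon=0}=(q-1)\big(|x|^q/q-\nu\big).
\]
Under $G_{1,0}$, the function $|x|^q/q$ has the Gamma distribution with shape
parameter $\nu$. Its mean and variance equal $\nu$, and its mean absolute
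deviation is $2\nu^\nu e^{-\nu}/\Gamma(\nu)\ge c\min\{\nu,\sqrt\nu\}$. By
Fatou's lemma and the identity $p(q-1)\nu=n$,
\[
\liminf_{\varepsilon\searrow0}
\frac{d_1(\rho_\varepsilon,1)^2}{\delta^{\sf HC}(g_\varepsilon)}
\ge c\,\frac{\lambda(q-1)\min\{\nu,1\}}{1-\lambda},\qquad
\liminf_{\varepsilon\searrow0}
\frac{d_2(\rho_\varepsilon,1)^2}{\delta^{\sf HC}(g_\varepsilon)}
\ge\frac{\lambda(q-1)}{2(1-\lambda)} .
\]
Since $\delta^{\sf HC}(g_\varepsilon)\to0$, the power of the deficit in
\eqref{HC-main} cannot be increased. For $q\ge2$ these bounds and
\eqref{lower1} give \eqref{HC-lower}. For $q<2$, \eqref{lower1} alone is
enough. \hfill$\square$

\section{Stability in Gaussian HC and Gaussian LSI}\label{sec-5}

In this section $p=2$, and $\gamma=G_{1,0}$ is the standard Gaussian measure,
with norms $\|\cdot\|_{\alpha,\gamma}$. By \cite{BGL}, the \textit{Gaussian
hypercontractivity deficit}
\[
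\delta^{\sf GHC}_{\alpha,t}(g)=
\frac{\|e^g\|^\alpha_{\alpha,\gamma}}{\|e^{\Q_tg}\|^\alpha_{\alpha+t,\gamma}}-1
\]
is nonnegative. The following result strengthens the $L^1$-estimates of
\cite[Theorems 5.1 and 5.2]{BK}, whose constants depend on $n$.

\begin{theorem}\label{thm-Gauss}
There is a universal constant $C>0$ such that, for all $n\ge1$, $\alpha,t>0$
and $g:\R^n\to\R$ with $e^g\in L^\alpha(\R^n,\gamma)$,
\[
\inf_{x_0\in\R^n}\int_{\R^n}\bigg|
\frac{e^{\alpha g(x)/2}}{\|e^g\|_{\alpha,\gamma}^{\alpha/2}}
-e^{\frac{\langle x,x_0\rangle}2-\frac{|x_0|^2}4}\bigg|^2\dd\gamma(x)
\le C\,\frac{\alpha+t}t\,\delta^{\sf GHC}_{\alpha,t}(g).
\]
\end{theorem}

\begin{proof}
Assume that the deficit is finite. Following \cite{BK}, take
$\lambda=\frac\alpha{\alpha+t}$, $u=e^{(\alpha+t)\Q_tg}\gamma$, $v=\gamma$ and
$w=e^{\alpha g}\gamma$. For $z=\lambda x+(1-\lambda)y$ we have
\[
\alpha\Q_tg(x)-\alpha g(z)\le\frac{\lambda(1-\lambda)}2|x-y|^2
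=\frac{\lambda|x|^2+(1-\lambda)|y|^2-|z|^2}2,
\]
which is \eqref{PL}. Here $e^\Lambda=1+\delta^{\sf GHC}_{\alpha,t}(g)$, and the
claim follows from the second estimate of Proposition \ref{prop-PL}.
\end{proof}

\begin{remark}\rm
Let $f\in W^{1,2}(\R^n,\gamma)$ be nonnegative with $\|f\|_{2,\gamma}=1$. An
integration by parts gives
$\mathcal D_1(f^2\gamma)=2\int|\nabla f|^2\dd\gamma-\int f^2\log f^2\dd\gamma$.
Thus Theorem \ref{thm-fixed} recovers, for nonnegative functions, the
dimension-free $L^2$-stability of the Gaussian logarithmic Sobolev inequality
proved in \cite[Corollary 1.2]{DEFFL}.
\end{remark}

\section{Final comments}\label{sec-6}

\subsection{The remaining range of parameters}
The bounds \eqref{HC-main} and \eqref{HC-lower} differ by an unbounded factor
only if $p\to1$ and $\alpha/\beta\to0$ simultaneously. We do not know whether
\eqref{HC-lower} gives the true order of the constants in this regime.

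\subsection{Dependence on $p$ in the logarithmic Sobolev inequality}
The factors $\min\{n,q\}$ and $q$ in Theorem \ref{thm-fixed} are optimal, since
smaller ones would contradict \eqref{HC-lower} through the proof of Proposition
\ref{prop-PL}. The examples responsible for this are dilates of an extremizer,
on which the scale-invariant deficit $\delta_p^{\sf LSI}$ vanishes. We
therefore do not claim that the factors in Theorem \ref{thm-LSI} are optimal as
$p\to1$. It would be interesting to decide whether its two $L^1$-estimates hold
with a constant independent of both $n$ and $p$.

\appendix
\section{Proof of Proposition \ref{prop-weights}}

We write $s=|y|/\ell$, $W=\max\{1,s^{q-1}\}$ and $B_r=B(0,r)$. If $U$ is a
bounded Lipschitz field and $F\ge0$ is bounded and locally Lipschitz, then
\eqref{parts} applied to $FU$ gives
\begin{equation}\label{Hardy}
\int F\big(\langle U,\nabla V\rangle-\dv U\big)\dd\mu\le\int|U||\nabla F|\dd\mu .
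\end{equation}
We also need the pointwise bound
\begin{equation}\label{Taylor}
\Delta(y,h)\le Cb\,W\kappa^{-2}|h|^2\qquad\text{if }q\ge2\text{ and }|h|\le\kappa(y).
\end{equation}
To prove it, note that
$\Delta(y,h)\le b(q/\ell)^2(s+\kappa/\ell)^{q-2}|h|^2$ by Taylor's formula. If
$s\ge1$, then $\kappa=\ell/q$ and $(s+1/q)^{q-2}\le eW$. If $s<1$, put
$z=q(1-s)/2$. Then $\kappa=\ell(1+z)/q$ and $s+\kappa/\ell=1+(1-z)/q\ge1/2$, so
$(s+\kappa/\ell)^{q-2}\le4e^{1-z}\le C(1+z)^{-2}$. This proves \eqref{Taylor}.

\subsection{The pair (I) and assertion (iii)}
For the pair (I), assertion (i) is Theorem \ref{thm-Cheeger}, and (ii) follows
from (iii) because $k\ge1/q$. To prove (iii), we first show that
\begin{equation}\label{trace}
b\int FW\kappa^{-2}\dd\mu\le Cq\,N_1(F).
\end{equation}
The field $U=y/\max\{\ell,|y|\}$ satisfies $|U|\le1$, $\dv U\le\ell$ and
$\langle U,\nabla V\rangle\ge0$. Outside $B_\ell$ we have
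$bW\kappa^{-2}=\frac q\ell\langle U,\nabla V\rangle$, so by \eqref{Hardy} this
region contributes at most $qN_1(F)$.

Inside $B_\ell$ we have $W=1$. If $q\le n$, then $b\kappa^{-2}\le q$ and we are
done. If $q>n$, then $b=1$, $\kappa^{-2}\le16$ on $B_{\ell/2}$, and
$e^{-1}\le Z\mu\le1$ on $B_\ell$. For $\ell/2\le r\le\ell$, the divergence
theorem for the field $Fy/r$ gives
\[
\int_{\partial B_r}F\mu\dd\mathcal H^{n-1}\le
\frac1Z\int_{B_r}\Big(\frac nrF+|\nabla F|\Big)\dd y\le2e\ell\,N_1(F).
\]
Multiply by $\kappa^{-2}$ and integrate in $r$. Since
$\int_0^\ell\kappa^{-2}\dd r\le2q/\ell$, we obtain \eqref{trace}.

As $k^{-2}\le q+\kappa^{-2}$, the term $k^{-2}F$ in (iii) is controlled by
\eqref{trace}. For $q\ge2$, so is the term $\Delta(y,h)$, in view of
\eqref{Taylor}. Let $q<2$. The concavity of $z\mapsto z^{q/2}$ gives
\[
\Delta(y,h)\le\frac{qb}{2n}\,s^{q-2}|h|^2\le\max\{1,1/s\}\,F,
\]
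so only the integral over $B_\ell$ remains to be estimated.

If $n\ge2$, then $|\nabla V|=\ell s^{q-1}$. We use \eqref{Hardy} with
$U=-\min\{1,(2-s)_+\}\,y/|y|$; the singularity is handled by removing a small
ball around the origin. Here
$\langle U,\nabla V\rangle-\dv U\ge\frac\ell{2s}\one_{B_\ell}-3\ell$, whence
$\int_{B_\ell}s^{-1}F\dd\mu\le CN_1(F)$.

If $n=1$, then $V=|y|^q$. Let $r=\sup_{[-1,1]}|h|\le1$. We have
$r^2\le\sup_{[-1,1]}F\le CN_1(F)$ and, by convexity,
\[
\int_{-1}^1\Delta(y,h)\dd y\le r\int_{-1}^1\big(V'(y+r)-V'(y-r)\big)\dd y
\le4r^2V'(2)\le16r^2 .
\]
This completes the proof of (iii).

\subsection{The pair (II)}
Now $q\ge8n$ and $b=1$. Let $r_0=\ell(1-\frac1{2n})$. The value of $\kappa$ on
$\partial B_{r_0}$ is
$\kappa_0=\frac\ell q+\frac1{4\ell}\in[\frac1{4\ell},\frac3{8\ell}]$. Define
$U=\kappa_0y/r_0$ on $B_{r_0}$ and $U=\kappa y/|y|$ elsewhere. Then
$|U|\le\eta$, $\langle U,\nabla V\rangle\ge0$, and $\dv U\le1$ on $B_{r_0}$.
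Outside $B_{r_0}$ we have $(n-1)\kappa/|y|\le3/8$. Hence
$\langle U,\nabla V\rangle-\dv U$ is at least $\frac12-\frac38$ for
$r_0<|y|<\ell$, and at least $W-\frac38$ for $|y|>\ell$. In both cases it is at
least $W/8$. Applying \eqref{Hardy} to $|F-z|$ with $z\in\R$, we get
\[
\int|F-z|W\dd\mu\le9\int_{B_{r_0}}|F-z|\dd\mu+8\int\eta|\nabla F|\dd\mu .
\]
On $B_{r_0}$ we have $\eta\ge1/4$ and $e^{-1}\le Z\mu\le1$. By Theorem
\ref{thm-Cheeger} for the uniform measure on $B_{r_0}$, there is $z$ for which
the right side is at most $C\int\eta|\nabla F|\dd\mu$. Since
$|z-\med F|\le2\int|F-z|\dd\mu$ and $\int W\dd\mu\le1+\int V\dd\mu\le2$, it
follows that
\begin{equation}\label{weighted}
\int|F-\med F|\,W\dd\mu\le C\int\eta|\nabla F|\dd\mu .
\end{equation}
This contains (i). In (ii) we have $|\eta h|\le\ell\kappa/n\le\kappa$, so
\eqref{Taylor} gives $\Delta(y,\eta h)\le CnWF$. As
$0\le\med F\le2\int F\dd\mu$, relation \eqref{weighted} yields
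$\int WF\dd\mu\le CN_\eta(F)$, and (ii) follows. \hfill$\square$

\end{document}
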